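# A fundamental lemma for data-driven control of nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-driven designs for nonlinear systems assume that a matrix of basis functions, evaluated along an experiment, has full row rank. For linear systems, the fundamental lemma of Willems et al. guarantees this in advance through a condition on the input alone. We prove a counterpart for accessible analytic systems and arbitrary analytic basis functions. It holds on every bounded operating region, and globally for polynomial and other tame models. Suppose that the system has $n$ states and reaches an open set from every state in $\nu$ steps, and that the basis functions involve $L$ consecutive inputs. Then a nonlinear form of persistency of excitation of order $n(\nu+L)+L$ implies the rank condition. This order is independent of the basis functions and cannot be lowered for any $\nu\le n$. We also give nearly matching bounds on the length of the shortest experiments. As an application, for bounded Lipschitz nonlinearities, one fixed experiment suffices to globally stabilize almost every plant from data with sufficiently small noise.

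**Index Terms.** Data-driven control, experiment design, nonlinear systems, persistency of excitation.

## I. Introduction

Direct data-driven control rests on the fundamental lemma of Willems et al. [1], see also [2]. It states that an input which is persistently exciting (PE) of order $n+L$ makes the data of *every* controllable linear system with $n$ states span all of its trajectories of length $L$, whatever the initial state. Excitation is a property of the input only, so it can be arranged without a model. Together with [3], this gives a complete procedure: apply a PE input, solve a linear matrix inequality (LMI), and obtain a stabilizing controller.

For nonlinear systems $x_{t+1}=AZ(x_t)+Bu_t$ with known basis functions $Z$, the design step has been studied extensively [4]. Examples are nonlinearity cancellation [5] and the descriptor embedding of Alsalti et al. [6], which is the starting point of this work. These methods require a matrix built from the samples $Z(x_t)$ to have full row rank. Data-based representations of nonlinear behaviors, including the recent one for polynomial systems [7], assume a similar condition. Such conditions involve the response of the unknown plant and can only be checked afterwards. The implication from the input to the rank, which is the content of the linear lemma, is missing.

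This implication is known for special classes, such as Volterra filters [8] and affine systems [9]. In [10] it is proved for Hammerstein systems, and for flat systems with particular monomials and repeated experiments from the origin. For general reachable systems, [10] obtains inputs that depend on the model and reports that random inputs tend to work in simulations. Scaled experiments near an equilibrium are studied in [11], and informative experiments for a class of polynomial models in [12]. In [13], analytic basis functions are excited with the help of random process noise.

Closest in spirit is the theory of universal inputs of Sontag [14] and Sussmann [15], whose connection with the linear lemma is examined in [16]. The existence of sufficiently long generic experiments for polynomial families can be deduced from [14]. Sontag [17] also bounds the number of separate experiments needed for identification by counting parameters. We use this counting idea along a single trajectory. To our knowledge, no earlier result gives an excitation condition for general nonlinear systems, its optimal order, or the optimal experiment length.

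We make three contributions. First, we prove a fundamental lemma for accessible analytic systems, with measured or hidden state, and show that its order of excitation is optimal. In particular, a multisine with a fixed number of frequencies excites every analytic dictionary along bounded trajectories. Second, we determine how short an experiment can be. For a given plant with $S$ basis functions and $m$ inputs, $S+m+\nu$ random samples suffice. For $m=1$ and $\nu=n$, an input that works for all plants at once requires about $n^2S$ samples in the worst case, and about that many suffice. Finally, we obtain a global stabilization result from noisy data which assumes neither a rank condition nor the feasibility of an LMI.

Section II collects the tools, and Section III defines persistency of excitation in the nonlinear setting. Section IV contains the fundamental lemma. Section V treats short experiments and stabilization, and Section VI discusses the limitations.

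## II. Notation and preliminaries

We write $u_{[a,b]}$ for the vector that stacks $u_a,\dots,u_b$ and call it a *window* of length $b-a+1$. The $i$th entry of $x$ is $x^{(i)}$, the $i$th unit vector is $e_i$, and $\dagger$ denotes the pseudoinverse. A set is *null* if it has Lebesgue measure zero.

A nonzero analytic function on a connected manifold vanishes only on a null set. Hence an analytic map attains its maximal rank on an open dense set. By Sard's theorem, its image has nonempty interior if and only if this rank equals the dimension of the target space.

The result to be generalized is the following.

**Theorem 1 ([1]).** Let $x_{t+1}=Ax_t+Bu_t$ be controllable, with $x_t\in\mathbb R^n$. If no nonzero linear form vanishes on all input windows of length $n+L$, then the matrix with columns $(x_t,u_{[t,t+L-1]})$ has full row rank. □

We need two published tools. The first concerns degrees of algebraic varieties.

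**Lemma 1 ([18]).** The degrees of the irreducible components of the common zero set of complex polynomials of degrees at most $d_0,\dots,d_k\ge1$ sum to at most $d_0\cdots d_k$. The Zariski closure of a linear image of an irreducible variety has no larger dimension or degree. A proper irreducible subvariety of affine space of degree $\delta$ lies in the zero set of a nonzero polynomial of degree at most $\delta$. □

A set is *definable* if it is described by a first-order formula built from real polynomial inequalities, the exponential function, and restrictions of analytic functions to compact boxes. A map is definable if its graph is.

**Lemma 2 ([19], [20, Ch. 3]).** If $\mathcal Y\subseteq\mathbb R^a\times\mathbb R^b$ is definable, then the number of connected components of $\{v\mid(\omega,v)\in\mathcal Y\}$ is bounded uniformly in $\omega$. □

The next lemma counts equations that have a causal structure. It takes the place of the Cayley–Hamilton theorem in the linear theory.

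**Lemma 3.** Let $g_0,\dots,g_k$ be real analytic functions of vector variables $(\omega,v_0,\dots,v_k)$, where $g_j$ does not depend on $v_{j+1},\dots,v_k$. Let $W$ be the set of points at which, for all $j$,
$$g_j(\omega,v_0,\dots,v_j)=0,\qquad g_j(\omega,v_0,\dots,v_{j-1},\cdot)\not\equiv0 .$$
Let $Y$ be the image of $W$ under a projection that deletes at most $k$ scalar coordinates. Then $Y$ is null. If the $g_j$ are polynomials of degrees at most $d_j\ge1$, then a nonzero real polynomial of degree at most $d_0\cdots d_k$ vanishes on $Y$. □

*Proof.* At a point of $W$, the function $v_j\mapsto g_j$ vanishes to finite order. It therefore has a partial derivative $h_j$ with respect to $v_j$, possibly of order zero, such that $h_j=0$ and $\partial h_j/\partial v_j\ne0$ at this point. The Jacobian of $(h_0,\dots,h_k)$ with respect to $(v_0,\dots,v_k)$ is block triangular and has rank $k+1$. There are countably many choices of derivatives, so $W$ is covered by countably many submanifolds of codimension $k+1$. Their dimension is smaller than that of the target of the projection. Hence $Y$ is null.

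In the polynomial case, let $V$ be the complex zero set of the $g_j$. Let $O$ be the Zariski open set on which none of the functions $g_j(\omega,v_0,\dots,v_{j-1},\cdot)$ is identically zero. The same argument over $\mathbb C$ shows that every irreducible component of $V$ that meets $O$ has codimension at least $k+1$. These components cover $W$, and their projections lie in proper subvarieties.

Apply Lemma 1 to each of them and multiply the resulting polynomials. This gives a nonzero complex polynomial of degree at most $d_0\cdots d_k$ that vanishes on $Y$. Its real or its imaginary part is as required. ∎

## III. Persistency of excitation for nonlinear systems

We consider a family of systems together with a regressor,
$$x_{t+1}=f(\theta,x_t,u_t),\qquad \phi_t=\phi(\theta,x_t,u_{[t,t+L-1]}),\tag{1}$$
where $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$, $\phi_t\in\mathbb R^N$ and $L\ge0$. The parameter $\theta\in\mathbb R^P$ and the initial state are unknown. The following assumption is in force throughout.

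**Assumption 1.** The maps $f$ and $\phi$ are real analytic. □

An experiment with input $u_{[0,T-1]}$ produces the data matrix $\Phi$, whose image lies in the space $\mathcal S_\theta$:
$$\Phi=\begin{bmatrix}\phi_0&\cdots&\phi_{T-L}\end{bmatrix},\qquad \mathcal S_\theta=\operatorname{span}\{\phi(\theta,x,v)\mid x\in\mathbb R^n,\ v\in\mathbb R^{mL}\}.\tag{2}$$
We want to guarantee the *rank condition*
$$\operatorname{im}\Phi=\mathcal S_\theta .\tag{3}$$
It fails exactly when there is $\xi\in\mathbb R^N$ with
$$\xi^\top\Phi=0,\qquad p:=\xi^\top\phi(\theta,\cdot,\cdot)\not\equiv0.\tag{4}$$

Two cases are of particular interest. The first is the class studied in [5], [6],
$$x_{t+1}=AZ(x_t)+Bu_t,\tag{5}$$
where $Z:\mathbb R^n\to\mathbb R^S$ has linearly independent analytic entries and $\theta=(A,B)$. With $L=1$ and $\phi=(Z(x),u)$, condition (3) reads
$$\operatorname{rank}\begin{bmatrix}Z_0\\U_0\end{bmatrix}=S+m,\qquad \begin{bmatrix}Z_0\\U_0\end{bmatrix}:=\begin{bmatrix}Z(x_0)&\cdots&Z(x_{T-1})\\u_0&\cdots&u_{T-1}\end{bmatrix}.\tag{6}$$

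In the second case, only an analytic output is measured, and $\phi_t$ is an analytic function of an input-output window of length $L$. Then (3) says that the lifted Hankel matrix spans all lifted trajectories of length $L$. For monomial liftings, this implies the data condition assumed in [7].

Controllability is replaced by a standard nonlinear counterpart, compare [21].

**Definition 1.** A system in (1) is *$\nu$-accessible*, $\nu\ge1$, if from every state the set of states reachable in exactly $\nu$ steps has nonempty interior. □

**Remark 1.** A linear system is $n$-accessible if and only if it is controllable. A polynomial system whose reachable set from every state has nonempty interior, and in particular a controllable one, is $\nu$-accessible for some $\nu$. Indeed, the states from which the $k$-step endpoint map never has rank $n$ form an algebraic set. These sets decrease with $k$, because $f$ has rank $n$ on a dense set. Their intersection is empty, so one of them is empty by Hilbert's basis theorem. □

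We use two notions of excitation, both of which involve only the input.

**Definition 2.** An input is *PE of order $\ell$ and degree $D$* if no nonzero polynomial of degree at most $D$ vanishes on all of its windows of length $\ell$. It is *PE of order $\ell$ and resolution $q$* if some box in $\mathbb R^{m\ell}$ can be divided, by cutting each side into $q$ intervals, so that each of the $q^{m\ell}$ open cells contains such a window. □

The first notion says that the Hankel matrix of depth $\ell$, with each column lifted to its monomials of degree at most $D$, has full row rank. For $D=1$ it is the usual condition with a row of ones appended. The second says that the quantized input contains every word of length $\ell$. A de Bruijn sequence with $q$ levels per channel has resolution $q$ and degree $q-1$. Its levels are arbitrary and may be as small as desired.

Put $r=\nu+L$. If the system is $\nu$-accessible, then from any initial state the pair $(x_\nu,u_{[\nu,r-1]})$ ranges over a set with nonempty interior. Every analytic $p\not\equiv0$ therefore satisfies
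$$u_{[0,r-1]}\mapsto p(x_\nu,u_{[\nu,r-1]})\ \text{ is not identically zero, for every }x_0.\tag{7}$$
We split the initial state and the input into consecutive blocks, and sample $p$ once per block:
$$v_0=(x_0,u_{[0,L-1]}),\qquad v_j=u_{[jr-\nu,\,jr+L-1]}\ \ (j\ge1),\qquad g_j=p(x_{jr},u_{[jr,\,jr+L-1]}).\tag{8}$$

**Lemma 4.** Fix $\theta$, let $p$ satisfy (7), and put $\ell=nr+L$. The set $Y$ of inputs $u_{[0,\ell-1]}$ for which some $x_0$ gives $g_0=\dots=g_n=0$ is null. If $f$ and $p$ are polynomials in the state and the inputs, of degrees at most $d\ge1$ and $e\ge1$, then a nonzero polynomial of degree at most
$$D=e^{\,n+1}d^{\,rn(n+1)/2}\tag{9}$$
vanishes on $Y$. □

*Proof.* The function $g_j$ depends only on $v_0,\dots,v_j$, and $g_0=p\not\equiv0$. For $j\ge1$, the blocks $v_0,\dots,v_{j-1}$ determine $x_{jr-\nu}$. Property (7) at this state shows that $g_j$ is not identically zero in $v_j$. Thus every common zero of $g_0,\dots,g_n$ belongs to the set $W$ of Lemma 3, with $k=n$ and no variable $\omega$. The set $Y$ is obtained by deleting the $n$ coordinates of $x_0$. In the polynomial case $\deg g_j\le e\,d^{jr}$, and the product of these bounds is (9). ∎

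## IV. The fundamental lemma for nonlinear systems

### A. Main result

We call the family (1) *tame* on a region $\Theta\times\mathcal X\times\mathcal U$ if the restrictions of $f$ to this region and of $\phi$ to $\Theta\times\mathcal X\times\mathcal U^L$ are definable. The main cases are as follows.

- Every analytic family is tame on every compact box.
- Families built from polynomials, rational functions without poles, exponentials, Gaussians and $\tanh$ are tame on the whole space.
- The class (5) is tame for any analytic $Z$, with no restriction on $(A,B)$ or $u$, when $\mathcal X$ is a compact box.

An experiment *lies in the region* if $\theta\in\Theta$ and all of its states and inputs lie in $\mathcal X$ and $\mathcal U$.

**Theorem 2.** Fix $\nu\ge1$ and let
$$\ell=n(\nu+L)+L .$$

(i) Let $f$ and $\phi$ be polynomials in the state and the inputs, of degrees at most $d\ge1$ and $e\ge1$. If the input is PE of order $\ell$ and degree $D$ as in (9), then (3) holds for every $\nu$-accessible system and every initial state.

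(ii) Let the family be tame on a region. There is an integer $q$, depending only on $f$, $\phi$, $\nu$ and the region, with the following property. If the input is PE of order $\ell$ and resolution $q$, then (3) holds for every experiment on a $\nu$-accessible system that lies in the region. □

*Proof.* Suppose that (3) fails, and take $\xi$ and $p$ as in (4). Each window $u_{[s,s+\ell-1]}$, applied from $x_s$, gives $g_j=\xi^\top\phi_{s+jr}=0$ for $j=0,\dots,n$. Hence all windows of length $\ell$ lie in the set $Y$ of Lemma 4. In case (i), a nonzero polynomial of degree at most $D$ vanishes on them, which is a contradiction.

For (ii), put $k=m\ell$. For arbitrary $\theta\in\Theta$ and $\xi$, define $Y_{\theta,\xi}\subseteq\mathbb R^k$ in the same way as $Y$, but admit only trajectories that lie in the region. These sets form a definable family, and so do their intersections with affine subspaces. By Lemma 2, there is a constant $C\ge1$ such that all these intersections have at most $C$ connected components. We choose
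$$q=8^kC+1 .$$

For the pair $(\theta,\xi)$ at hand, $Y_{\theta,\xi}$ is null and contains all windows. It therefore meets every open cell of the grid in Definition 2. After a small translation of the grid, this remains true and no grid vertex lies in $Y_{\theta,\xi}$.

We now count cells by Vitushkin's method, see [22]. For each cell, choose a closed face $F$ of least dimension that meets $Y_{\theta,\xi}$, where the cell counts as one of its own faces. Then $\dim F\ge1$, and $Y_{\theta,\xi}$ does not meet the relative boundary of $F$. If $E$ is the affine hull of $F$, a whole connected component of $Y_{\theta,\xi}\cap E$ therefore lies in the relative interior of $F$.

It follows that at most $C$ chosen faces have the same affine hull. There are at most $2^k(q+1)^{k-1}$ affine hulls of positive dimension, and each face belongs to at most $2^k$ cells. Hence
$$q^k\le 4^kC(q+1)^{k-1}\le 8^kC\,q^{k-1},$$
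which contradicts the choice of $q$. ∎

As in Theorem 1, the input is chosen without knowledge of the plant or its initial state, and a single trajectory is used. The plant need not be stable, invertible or flat. The basis functions affect the degree or the resolution, but not the order. For the class (5), the order can be reduced further.

**Corollary 1.** For the class (5), both parts of Theorem 2 yield (6) if $u_{[0,T-2]}$ is PE of order $\max\{n\nu,\,n+1\}$, with a degree or resolution that is again independent of the plant and the initial state. □

*Proof.* Excitation of a given order implies excitation of all lower orders. Suppose that $\xi_1^\top Z_0+\xi_2^\top U_0=0$ with $(\xi_1,\xi_2)\neq0$. The case $\xi_2=0$ is excluded by Theorem 2 with $\phi=Z$ and $L=0$, which requires order $n\nu$. If $\xi_2\ne0$, then $p=\xi_1^\top Z(x)+\xi_2^\top u$ satisfies (7) with $L=1$ and with $\nu$ replaced by $0$. The proofs of Lemma 4 and Theorem 2 then apply with $r=1$ and order $n+1$. ∎

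Under (6), the equation $Z_0G=I$, $U_0G=K$ is solvable for every gain $K$. The noise-free designs in [5], [6] then search over the same controllers as their model-based versions.

**Remark 2.** In Theorem 2(ii), accessibility can be weakened to the following property: for every $\xi\not\perp\mathcal S_\theta$ and every initial state, *some* input gives $\xi^\top\phi_t\ne0$ for *some* $t\le\nu$. One replaces $g_j$, for $j\ge1$, by $\sum_{t=jr-\nu}^{jr}(\xi^\top\phi_t)^2$. Conversely, if an input of length $T$ yields (3) from every initial state, then this property holds with $\nu=T-L$. The weakened hypothesis is therefore also necessary. □

### B. Optimality of the order

The order in Theorem 2 exceeds the linear order $n+L$. The next result shows that it is exact, and that nonlinear basis functions force it even when the plant is linear.

**Theorem 3.** Let $1\le\nu\le n$, $L\ge0$ and $\ell=n(\nu+L)+L\ge2$. There exist a $\nu$-accessible linear system with $n$ states and $m=n-\nu+1$ inputs, a nonzero scalar polynomial $\phi$, and a bounded trajectory with the following properties. The input windows of length $\ell-1$ include a dense subset of the unit cube, and $\phi_t=0$ for all $t$. □

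*Proof.* Consider
$$x_{t+1}=Fx_t+\begin{bmatrix}e_\nu&\cdots&e_n\end{bmatrix}u_t,\qquad y_t=x_t^{(1)},$$
where $F$ is a companion matrix with ones on the superdiagonal and distinct eigenvalues $\lambda_i\in(0,1)$. The last $m$ states can be assigned freely at every step, and $x^{(i)}_{t+1}=x^{(i+1)}_t$ for $i<\nu$. Hence any state can be reached from any other in $\nu$ steps. Moreover, $u_t$ does not affect $y_s$ for $s<t+\nu$, and it can give $y_{t+\nu}$ any value.

With $r=\nu+L$, define
$$\phi_t=y_t\,y_{t+1}\cdots y_{t+r-1}.$$
This is a product of nonzero linear forms in $(x_t,u_{[t,t+L-1]})$. It vanishes for all $t$ if $y_{jr-1}=0$ for all $j\ge1$.

The rows $e_1^\top F^{jr-1}$, $j=1,\dots,n$, are linearly independent. Indeed, on the eigenvectors $(1,\lambda_i,\dots,\lambda_i^{n-1})$ they give the nonsingular matrix $[\lambda_i^{jr-1}]$. For every input $v$ of length $\ell-1$ there is therefore an initial state $x(v)$, linear in $v$, such that
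$$y_{jr-1}=0,\qquad j=1,\dots,n.\tag{10}$$

Let $v^1,v^2,\dots$ be dense in the unit cube. Start at $x(v^1)$ and apply $v^1$. Choose $u_{\ell-1}$ so that $y_{\ell-1+\nu}=y_{(n+1)r-1}=0$. Use the next $\nu$ inputs to steer the state at time $\ell+\nu=(n+1)r$ to $x(v^2)$. These inputs do not affect any output before that time. Now repeat with $v^2,v^3,\dots$. Then $y_{jr-1}=0$ for all $j\ge1$. Each cycle can be chosen to depend linearly on $(v^i,v^{i+1})$, so the trajectory is bounded. ∎

Long segments of this input are PE of order $\ell-1$ with any prescribed degree and resolution, and yet (3) fails. For $L=0$ the regressor is $x^{(1)}\cdots x^{(\nu)}$, so Corollary 1 is also optimal for $2\le\nu\le n$. In particular, for $n$-accessible single-input systems with $n\ge2$, the order needed to guarantee (6) for all dictionaries is exactly $n^2$.

**Example 1.** Let $x_{t+1}=u_t-x_t$ and $\phi=x(u-x)$, so that $n=\nu=L=1$ and $\ell=3$. From $x_0=0$, any input of the form $a,a,b,b,c,c,\dots$ gives $\phi_t=0$ for all $t$. Its windows of length two can be dense in the plane, whereas its windows of length three lie on two planes. □

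### C. Multisine inputs

For linear systems, sufficiently many spectral lines make the regressor persistently exciting [23]. To obtain a nonlinear version, consider
$$u^{(i)}_t=\sum_{j=1}^k a_{ij}\cos(\vartheta_{ij}+\omega_{ij}t),\qquad i=1,\dots,m,\tag{11}$$
where $a_{ij}\neq0$ and the numbers $2\pi,\omega_{11},\dots,\omega_{mk}$ are rationally independent. We write $u_t=\upsilon(R^t\vartheta)$, where $R$ is the rotation by $\omega$ on the torus of dimension $mk$.

By Kronecker's theorem and compactness, every orbit of $R$ enters a given nonempty open set within a time that does not depend on $\vartheta$. Moreover, the map $\vartheta\mapsto u_{[0,k-1]}$ has maximal rank $mk$. Indeed, the Jacobian determinant for channel $i$ is a trigonometric polynomial. Its coefficient of $\exp(\mathrm i\sum_j\vartheta_{ij})$ is a nonzero multiple of the Vandermonde determinant of the distinct numbers $\exp(\mathrm i\omega_{ij})$.

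**Corollary 2.** Apply (11) with $k=n(\nu+L)+L$. Let $\mathcal X$ be a compact box, and let $\Theta_0$ be a compact set of parameters for which the system is $\nu$-accessible and $\mathcal S_\theta=\mathbb R^N$. There exist $T$ and $\sigma>0$ such that, for all $\theta\in\Theta_0$ and all phases, every trajectory in $\mathcal X$ satisfies
$$\sum_{t=s}^{s+T-L}\phi_t\phi_t^\top\succeq\sigma I\qquad\text{for all }s\ge0. \qquad\square$$

*Proof.* Take $q$ from Theorem 2(ii) for a compact box that contains $\Theta_0$, $\mathcal X$ and the input values. The image of $\vartheta\mapsto u_{[0,k-1]}$ contains a box, which we divide into $q^{mk}$ cells. Each open cell has a nonempty open preimage. Hence there is $T$ such that $u_{[0,T-1]}$ is PE of order $k$ and resolution $q$ for all phases.

The triples $(\theta,x_0,\vartheta)$ with $\theta\in\Theta_0$ and $x_0,\dots,x_T\in\mathcal X$ form a compact set. On this set, $\Phi\Phi^\top$ is continuous and positive definite, which gives $\sigma$ for $s=0$. A time shift changes only the initial state and the phases. ∎

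The trajectory in Theorem 3 behaves differently at different times modulo $r$. If the plant instead settles to an analytic function of the phases, the linear order $n+L$ is recovered.

**Theorem 4.** Let $L\ge1$ and apply (11) with $k=n+L$ to a $\nu$-accessible system. Suppose that an analytic map $\chi$ on the torus satisfies $\chi\circ R=f(\theta,\chi,\upsilon)$. Then every trajectory with $x_t-\chi(R^t\vartheta)\to0$ satisfies (3) for all sufficiently large $T$. □

*Proof.* Let $G_j=(\chi,\upsilon,\upsilon\circ R,\dots,\upsilon\circ R^{j-1})$, with $G_0=\chi$, and let $\rho_j$ be its maximal rank. At a generic point, $\delta_j=\rho_{j+1}-\rho_j\le m$ is the rank of the differentials of $\upsilon\circ R^j$ modulo those of $G_j$. Since $G_j\circ R$ is a function of $G_{j+1}$, we have $\delta_{j+1}\le\delta_j$. If $\delta_{L-1}\le m-1$, then
$$\rho_{n+L}\le n+m(L-1)+(m-1)(n+1)=mk-1 .$$
This is impossible, because the input window alone has rank $mk$. Thus $\delta_0=\dots=\delta_{L-1}=m$.

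We next show that $\rho_0=n$. Choose $\vartheta'$ such that $G_0$ and $G_1$ have maximal rank at $R^t\vartheta'$ for $0\le t\le\nu$. By the constant rank theorem, $\chi$ maps a neighborhood of $R^t\vartheta'$ onto a submanifold $X_t$ of dimension $\rho_0$. Since $\rho_1=\rho_0+m$, the map $G_1$ is a submersion into $X_t\times\mathbb R^m$ there. The identity $f(\theta,G_1)=\chi\circ R$ shows that $f$ maps a neighborhood of $G_1(R^t\vartheta')$ in $X_t\times\mathbb R^m$ into $X_{t+1}$.

Consequently, an open set of inputs steers $\chi(\vartheta')$ into $X_\nu$ in $\nu$ steps. By accessibility, the endpoint map has rank $n$ on a dense set. Hence $\rho_0=n$ and $\rho_L=n+mL$.

The image of $G_L$ thus has nonempty interior, so $\xi^\top\phi(\theta,G_L)\not\equiv0$ for every $\xi\not\perp\mathcal S_\theta$. Since the orbit visits every nonempty open set infinitely often, $\limsup_t|\xi^\top\phi_t|>0$. The vectors $\phi_t$ therefore span $\mathcal S_\theta$, and finitely many of them do so. ∎

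For $m=1$, fewer frequencies do not suffice in general. The steady-state values of $(x_t,u_{[t,t+L-1]})$ of a stable linear plant then lie in a semialgebraic set of dimension less than $n+L$, on which a nonzero polynomial vanishes.

## V. Extensions

### A. Shortest experiments

The inputs in Definition 2 can be very long. We now show that generic inputs achieve the same conclusion with few samples. An input is called *universal* if it yields (3) for every $\nu$-accessible system in the family and every initial state. No tameness or boundedness is assumed here.

**Theorem 5.**

(i) For a given $\nu$-accessible system and a given initial state, (3) holds for almost every input of length $T\ge\dim\mathcal S_\theta+L-1+\nu$.

(ii) Almost every input of length
$$T\ge(P+n+N-1)(\nu+L)+L\tag{12}$$
is universal.

(iii) Let $m=1$ and $\nu=n\ge3$. For every $S>n$ there is a dictionary $Z$ with $S$ entries for which no input of length $T\le(n-1)^2(S-n)$ is universal for (5)–(6). □

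*Proof.* (i) Using coordinates on $\mathcal S_\theta$, we may assume that $\mathcal S_\theta=\mathbb R^N$ with $N\ge1$. Let $j\ge1$ be the largest integer such that $\phi_0,\dots,\phi_{j-1}$ are linearly independent for some initial state and some input.

Now start from the given initial state. For $t\ge\nu$, the state $x_t$ and the subsequent inputs range over a set with nonempty interior. By analyticity,
$$E_t=\operatorname{span}\{\phi_t,\dots,\phi_{t+j-1}\}$$
has dimension $j$ for almost every input. The space $E_\nu$ is determined by the first $s=\nu+j+L-1$ inputs, so it remains to show that $j=N$.

Any $j+1$ consecutive regressors are linearly dependent. Hence $E_t=E_{t+1}$ whenever both spaces have dimension $j$, and so $\phi_{s+\nu}\in E_\nu$ for almost every input. By Fubini's theorem, we can fix $u_{[0,s-1]}$ so that this holds for almost every continuation. If $j<N$, take a nonzero $\xi\perp E_\nu$. Then $\xi^\top\phi_{s+\nu}=0$ for almost every continuation, and by continuity for all of them. This contradicts (7) at the state $x_s$.

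(ii) Put $k=P+n+N-1$. It suffices to treat $T=kr+L$. If an input is not universal, then (4) holds for some $x_0$, some $\nu$-accessible $\theta$, and some $\xi$ with one entry equal to one. Fix the position of this entry, and let $\omega\in\mathbb R^{P+N-1}$ collect $\theta$ and the other entries of $\xi$.

The functions $g_0,\dots,g_k$ in (8) are analytic in $(\omega,v_0,\dots,v_k)$. As in the proof of Lemma 4, the point under consideration lies in the set $W$ of Lemma 3. The input is obtained from it by deleting the $k$ coordinates of $(\omega,x_0)$. The inputs that are not universal thus lie in a union of $N$ null sets.

Part (iii) is proved in the Appendix. ∎

Counting columns shows that $\dim\mathcal S_\theta+L-1$ samples are always needed, so (i) is within $\nu$ samples of the minimum. For (6) it gives $T=S+m+\nu$. This explains the success of random inputs reported in [10] and is a nonlinear counterpart of [24].

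For (5) with $m=1$ and $\nu=n$, parts (ii) and (iii) show that the length $T^*$ of the shortest universal input satisfies, in the worst case over dictionaries,
$$(n-1)^2(S-n)<T^*\le(n+1)^2(S+2).$$
Both bounds are asymptotic to $n^2S$ as $n\to\infty$ and $S/n\to\infty$.

**Remark 3.** Finite precision suffices for polynomial families. Let $f$ and $\phi$ have degree at most $d$ in all variables, including $\theta$, and let (12) hold with equality. There are at most $T+1$ functions $g_j$, each of degree at most $(d+1)^{T+1}$. By Lemma 3, the inputs that are not universal lie in a hypersurface of degree at most $D'=N(d+1)^{(T+1)^2}$. By the Schwartz–Zippel lemma [25], independent uniform draws from any set of at least $D'/\delta$ levels give a universal input with probability at least $1-\delta$. The number of bits per sample is polynomial in $T$. □

### B. Global stabilization from noisy data

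We return to (5). Global stabilization is obtained in [5] when the nonlinearities can be cancelled, and in [6] when the data are exact and certain LMIs are feasible. Theorem 5 leads to a result whose hypotheses concern only the plant.

**Assumption 2.** The dictionary has the form $Z(x)=(x,\underline Z(x))$, is globally Lipschitz, and satisfies $Z(0)=0$. □

We partition $A=[A_1\ A_2]$ accordingly. We say that the plant has *cost bound* $\gamma\ge1$ if from every $x_0$ some input achieves
$$\sum_{t\ge0}(\|x_t\|+\|u_t\|)\le\gamma\|x_0\|.\tag{13}$$
A cost bound is necessary for global exponential stabilization by a feedback of linear growth, even when the model is known.

The experiment returns $y_t=x_t+w_t$ with $\|w_t\|\le\bar w$. Let $Y_1=[y_1\ \cdots\ y_T]$, let $\widehat Z_0=[Z(y_0)\ \cdots\ Z(y_{T-1})]$, and define
$$\hat f(x,u)=Y_1\begin{bmatrix}\widehat Z_0\\U_0\end{bmatrix}^\dagger\begin{bmatrix}Z(x)\\u\end{bmatrix}.$$
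For a horizon $H$, let $\hat J(x,v)=\sum_{t<H}(\|\hat x_t\|+\|v_t\|)$, where $\hat x_0=x$ and $\hat x_{t+1}=\hat f(\hat x_t,v_t)$. This function is continuous and coercive in $v$. Let $\kappa(x)$ be the first input of any minimizer.

**Theorem 6.** Let Assumption 2 hold and let the experiment use a universal input. Consider any $\nu$-accessible plant with cost bound $\gamma$, any initial state of the experiment, and any $H\ge8\gamma^2+1$. There is $\bar w>0$ such that, for all noise sequences bounded by $\bar w$, the plant in closed loop with $u=\kappa(x)$ satisfies
$$\|x_t\|\le\gamma\Big(1-\frac1{2\gamma}\Big)^t\|x_0\|\qquad\text{for all }x_0\in\mathbb R^n.$$

Furthermore, suppose that $\underline Z$ is bounded, $(A_1,B)$ is controllable, and the linearization at the origin is stabilizable. Then the plant is $n$-accessible and has a cost bound. □

*Proof.* The first part is a receding horizon argument in the manner of [26]. The noise-free data satisfy (6), and the pseudoinverse is continuous at matrices of full rank. Since $Z$ has linear growth,
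$$\|\hat f(x,u)-AZ(x)-Bu\|\le\epsilon(\|x\|+\|u\|),$$
where $\epsilon\to0$ as $\bar w\to0$.

Let $J$ be the $H$-step cost of the true plant and $V(x)=\min_vJ(x,v)$, so that $\|x\|\le V(x)\le\gamma\|x\|$. For $\epsilon\le1$, Lipschitz continuity and induction over the $H$ steps give a constant $c$ with
$$|J-\hat J|\le c\epsilon\Big(\|x\|+\sum_{t<H}\|v_t\|\Big)\le c\epsilon\min\{J,\hat J\}.$$
A minimizer $\hat v$ of $\hat J$ therefore satisfies $J(x,\hat v)\le(1+c\epsilon)^2V(x)$. For sufficiently small $\bar w$, this implies
$$J(x,\hat v)\le V(x)+\tfrac14\|x\|\le2\gamma\|x\|\qquad\text{for all }x .$$

Along the true trajectory from $x$ under $\hat v$, some $s\in\{1,\dots,H-1\}$ then satisfies $\|x_s\|\le2\gamma\|x\|/(H-1)\le\|x\|/(4\gamma)$. Starting at $x_1$, follow $\hat v$ until time $s$ and then use (13). This gives
$$V(x_1)\le J(x,\hat v)-\|x\|+\gamma\|x_s\|\le V(x)-\tfrac12\|x\|\le\Big(1-\frac1{2\gamma}\Big)V(x),$$
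which proves the first claim.

The second part uses a fixed point idea of Lukes [27]. With $v=u_{[0,n-1]}$ we have
$$x_n=A_1^nx_0+\mathcal Cv+\beta(x_0,v),$$
where $\mathcal C=[A_1^{n-1}B\ \cdots\ B]$ has full row rank and $\beta$ is continuous and bounded. For any target $z$, the map $v\mapsto\mathcal C^\dagger(z-A_1^nx_0-\beta(x_0,v))$ has bounded image. By Brouwer's theorem it has a fixed point, and this input gives $x_n=z$. Hence the plant is $n$-accessible.

For $z=0$, this input followed by zeros has total cost at most $c'(1+\|x_0\|)$ for a constant $c'$. This proves (13) outside any given ball around the origin. On a sufficiently small ball, (13) follows from a linear feedback that stabilizes the linearization. ∎

The two linear conditions hold for almost every $(A,B)$. For dictionaries of sinusoids, Gaussians or $\tanh$ units, one fixed experiment therefore suffices to globally stabilize almost every plant, however large the unmatched nonlinearities are. The next example shows that this includes plants outside the scope of [5] and [6].

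**Example 2.** With $g(s)=s-2\sin s$, consider
$$x^{(1)}_{t+1}=2x^{(1)}_t+g(x^{(2)}_t),\qquad x^{(2)}_{t+1}=u_t,$$
and $Z=(x,\sin x^{(2)})$. Both linear pairs are controllable, so Theorem 6 applies. By (12), almost every input of length $40$ is universal.

The nonlinearity cannot be cancelled. A global solution of the LMIs in [6] would give a closed loop $x_{t+1}=M(x_t)x_t$ with $M$ continuous and $M(x)$ Schur for every $x$. We show that no such $M$ exists.

Write its first row as $[\,2+\beta_1(x)\ \ \beta_2(x)\,]$. Then $\beta_1x^{(1)}+\beta_2x^{(2)}=g(x^{(2)})$, which gives $\beta_2(0,0)=-1$ and $\beta_2(0,\pi)=1$. Hence $\beta_2$ vanishes at a nonzero point of the polygonal path
$$(0,0)\to(3,0)\to(3,\pi)\to(0,\pi).$$
At that point $x^{(1)}\ge0$ and $(1+\beta_1)x^{(1)}=x^{(1)}+g(x^{(2)})>0$. Thus $M$ has the eigenvalue $2+\beta_1>1$ there. □

## VI. Discussion and conclusions

For accessible analytic systems, the rank condition of nonlinear data-driven control can be guaranteed by the choice of the input alone. The order of excitation is $n(\nu+L)+L$, and it is optimal for every $\nu\le n$. For multisines with an analytic steady-state response, the linear order $n+L$ suffices. Generic experiments need a number of samples that is linear in the number of unknowns, and they allow global stabilization of almost every plant with bounded Lipschitz nonlinearities.

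Several quantitative questions remain open. The degree (9) is large, and we do not claim that it is optimal. The resolution $q$, the excitation level $\sigma$ and the noise threshold $\bar w$ are shown to exist but are not computed. The feedback in Theorem 6 requires a nonconvex optimization and may be discontinuous, so LMI designs remain preferable when they are feasible. Finally, an open-loop experiment on an unstable plant can produce large states. The results also apply to experiments under an analytic preliminary feedback, provided that the closed loop is accessible from the external input, but they do not supply such a feedback.

## Appendix

### Proof of Theorem 5(iii)

Put $k=n-1$ and $J=S-n-1$. Let $z_{t+1}=Fz_t+e_ku_t$ be the system from the proof of Theorem 3 with $k$ states, $\nu=k$ and $L=0$. Its state is $z_t=(y_t,\dots,y_{t+k-1})$. Define $\Pi(z)=z^{(1)}\cdots z^{(k)}$. By (10), for every input there is an initial state such that
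$$\Pi(z_t)=0,\qquad 0\le t<k^2.\tag{14}$$

By interpolation, choose polynomials $h_1,\dots,h_J$ in $\tanh c$, viewed as functions of $c$, with $h_j(0)=0$ and
$$h_j(2^t)=\begin{cases}1,&t=jk^2-1,\\0,&\text{for all other integers }0\le t<(J+1)k^2.\end{cases}$$
These functions are bounded, analytic and linearly independent. For the state $x=(z,c)\in\mathbb R^n$, the dictionary
$$Z=(z,\ c,\ \Pi(z),\ h_1(c),\dots,h_J(c))$$
has $S$ linearly independent entries. The class (5) contains the plants
$$z_{t+1}=Fz_t+e_ku_t+\sum_{j=1}^Ja_jh_j(c_t),\qquad c_{t+1}=2c_t+\Pi(z_t),\tag{15}$$
with arbitrary $a_j\in\mathbb R^k$.

*Failure of the rank condition.* Take any input of length at most $(J+1)k^2=(n-1)^2(S-n)$, extend it by zeros, and set $c_0=1$. As long as $\Pi(z_t)$ vanishes, $c_t=2^t$. The sum in (15) is then zero, except at the times $t=jk^2-1$, where it equals $a_j$. We can thus assign $z_0,z_{k^2},\dots,z_{Jk^2}$ freely, by choosing $z_0,a_1,\dots,a_J$ in turn. Choose each of these states as in (14) for the inputs that follow it. Then $\Pi(z_t)=0$ for all $t<(J+1)k^2$, so $Z_0$ has a zero row.

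*Accessibility.* It remains to show that every plant (15) is $n$-accessible. Fix an initial state, apply $u_{[0,k]}=\lambda v$, and let
$$\Gamma_\lambda(v)=(z_n/\lambda,\ c_n/\lambda^k).$$
Let $\bar z_t=(\bar y_t,\dots,\bar y_{t+k-1})$ be the response of the linear system to $v$ from the origin. Since the $h_j$ are bounded, $z_t/\lambda\to\bar z_t$ as $\lambda\to\infty$. Moreover, $\bar y_t=0$ for $t<k$, and hence $\Pi(\bar z_t)=0$ for $t<k$. Uniformly on bounded sets, $\Gamma_\lambda$ therefore converges to
$$\Gamma(v)=(\bar y_{k+1},\dots,\bar y_{2k},\ \bar y_k\bar y_{k+1}\cdots\bar y_{2k-1}).$$

The map $v\mapsto(\bar y_k,\dots,\bar y_{2k})$ is a linear isomorphism, and $\Gamma$ is a local diffeomorphism at the point where all these values equal one. Let $\Gamma^{-1}$ be a local inverse on a closed ball of radius $2\epsilon$. For large $\lambda$, we have $\|\Gamma_\lambda(\Gamma^{-1}(w))-w\|\le\epsilon$ on this ball.

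If $w'$ lies in the concentric ball of radius $\epsilon$, then $w\mapsto w'+w-\Gamma_\lambda(\Gamma^{-1}(w))$ maps the larger ball into itself. A fixed point exists by Brouwer's theorem, and it shows that $w'$ is in the image of $\Gamma_\lambda$. The set reachable in $n$ steps thus has nonempty interior. ∎
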